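\documentclass[letterpaper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\title{The clique immersion conjecture for quasi-line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abu-Khzam and Langston conjectured that every graph $G$ contains an immersion of the complete graph on $\chi(G)$ vertices. Guyer and McDonald verified this for line graphs of multigraphs with constant edge multiplicity. We prove the conjecture for all quasi-line graphs, a class that contains every line graph of a multigraph and every proper circular-arc graph.
\end{abstract}

\section{Introduction}

A graph $G$ {\em immerses} a graph $F$ if the vertices of $F$ can be mapped to distinct vertices of $G$, called {\em terminals}, and the edges of $F$ to edge-disjoint paths joining the corresponding terminals. This relation is transitive. The immersion is {\em strong} if no terminal is interior to a path. Lescure and Meyniel \cite{lm} proposed an analogue of Hadwiger's conjecture for strong immersions, and Abu-Khzam and Langston \cite{akl} independently proposed the following form.

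\begin{conjecture}\label{conj:akl}
Every graph $G$ immerses $K_{\chi(G)}$.
\end{conjecture}

This is known when $\chi(G)\le 7$ \cite{lm,dkmo}. In general, Gauthier, Le, and Wollan \cite{glw} showed that chromatic number $3.54t+4$ forces an immersion of $K_t$. Dahlke \cite{dahlke} recently proved the conjecture for graphs with stability number two, and Deng and Wu \cite{dw} found strong immersions in these graphs.

Line graphs are another natural test case. Reed and Seymour \cite{rs} proved Hadwiger's conjecture for line graphs of multigraphs, and Chudnovsky and Ovetsky Fradkin \cite{cf} extended this to {\em quasi-line} graphs, in which every neighbourhood is the union of two cliques. Less is known about immersions. Guyer and McDonald \cite{gm} observed that the proof of Reed and Seymour gives Conjecture \ref{conj:akl} for line graphs of simple graphs. They extended this to constant edge multiplicity, leaving general multigraphs open. We settle the conjecture for the whole class of quasi-line graphs.

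\begin{theorem}\label{thm:main}
Every quasi-line graph $G$ immerses $K_{\chi(G)}$.
\end{theorem}

Section \ref{sec:sketch} reduces Theorem \ref{thm:main} to three lemmas, which are proved in Sections \ref{sec:strips}, \ref{sec:line} and \ref{sec:circular}. We first collect the structural results that we need.

\subsection{The structural background}

Graphs are simple. The {\em line graph} $L(H)$ of a loopless multigraph $H$ has vertex set $E(H)$, with two edges adjacent when they share an end. We write $\mu(xy)$ for the number of edges joining $x$ and $y$, and $\partial S$ for the number of edges with exactly one end in $S$. We use the Goldberg--Seymour theorem, proved by Chen, Jing, and Zang \cite{cjz}.

\begin{theorem}\label{thm:gs}
If $\Delta(H)\le q-1$ and every odd set $O\subseteq V(H)$ spans at most $q(|O|-1)/2$ edges, then $\chi'(H)\le q$.
\end{theorem}

\subsubsection{Interval graphs and strips}

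Place distinct vertices on a circle, choose some arcs, and join two vertices when a chosen arc contains both. The result is a {\em circular interval graph}; these are the proper circular-arc graphs, and they are quasi-line. Using a line in place of the circle gives a {\em linear interval graph}, which is perfect.

A {\em strip} $(S,X,Y)$ is a linear interval graph $S$ with a nonempty clique $X$ of leftmost vertices and a nonempty clique $Y$ of rightmost vertices. We require that either $X\cap Y=\emptyset$, or $S$ is a single vertex, in which case the strip is {\em trivial}. To form a {\em composition of strips}, take disjoint strips and a set of {\em hubs}, and assign each $X$ and each $Y$ to a hub. Then, for each hub, turn the union of the sets assigned to it into a clique.

\subsubsection{The structure theorem}

Two disjoint cliques form a {\em nonlinear homogeneous pair} if their union contains an induced $C_4$ and no vertex outside the union has both a neighbour and a non-neighbour in the same one of the two cliques. Given $2j+1$ cliques of $G$, let $T$ be the set of vertices lying in at least two of them. The inequality $\sum_{v\in T}x_v\le j$ is an {\em Edmonds inequality}. The following is due to Chudnovsky and Seymour \cite{cs,cs7}.

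\begin{theorem}\label{thm:structure}
Let $G$ be a connected quasi-line graph that has no nonlinear homogeneous pair and is not a circular interval graph. Then
\begin{itemize}
\item[(i)] $G$ is a composition of strips, and
\item[(ii)] the stable set polytope of $G$ is described by nonnegativity, clique, and Edmonds inequalities.
\end{itemize}
\end{theorem}

Part (i) is stated in this form in \cite{kr}. Part (ii) is proved in \cite{cs} for connected quasi-line graphs that are not {\em fuzzy} circular interval graphs. A fuzzy circular interval graph with no nonlinear homogeneous pair is a circular interval graph; see \cite{eosv} for both facts.

\section{An outline of the proof}\label{sec:sketch}

Throughout, $q=k-1$. A {\em minimum counterexample} is a quasi-line graph $G$ that does not immerse $K_k$, where $k=\chi(G)$, chosen with as few vertices as possible and then as few edges as possible. Such a graph is connected, and $G-v$ is $q$-colourable for every vertex $v$. We will see shortly that $\omega(G)\le q-1$. The rest of the proof consists of three lemmas.

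\begin{lemma}\label{lem:a}
Let $G$ be as in Theorem \ref{thm:structure}, with $\omega(G)\le q-1$ and $\chi(G)>q$. Then $G$ has a subgraph $L(H)$ with $\chi'(H)>q$.
\end{lemma}

\begin{lemma}\label{lem:b}
If $\Delta(H)\le q-1$ and $\chi'(H)>q$, then $L(H)$ immerses $K_k$.
\end{lemma}

\begin{lemma}\label{lem:c}
A minimum counterexample is not a circular interval graph.
\end{lemma}

For Lemma \ref{lem:a} we use a method of King and Reed \cite{kr}. A fractional colouring tells us how many colours the two ends of each strip should share, and we replace the strip by a small multigraph that records this number. For Lemma \ref{lem:b} the terminals are the edges at one vertex of $H$ together with a second clique, and we join the two cliques by flows and Kempe chains. For Lemma \ref{lem:c} we show that either $k$ consecutive vertices can be joined around the circle, or there is a bottleneck next to which $q$ vertices can be removed.

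\subsection{First reductions}

The next proof adapts the usual colour-permuting proof that critical graphs are highly edge-connected. It applies to all graphs.

\begin{lemma}\label{lem:clique}
If $G$ is a $k$-vertex-critical graph containing a clique $K$ of size $q$, then $G$ immerses $K_k$.
\end{lemma}

\begin{proof}
Delete the edges of $K$ and add a vertex $z$ adjacent to all of $K$. We compute $\partial$ in this new graph. If some $w\in V(G)\setminus K$ has $q$ edge-disjoint paths to $z$, then $K\cup\{w\}$ is the terminal set of an immersion. Otherwise, by Menger's theorem, $V(G)\setminus K$ is covered by sets $S_1,\dots,S_p\subseteq V(G)$ with $\partial S_i<q$. Choose them with minimum total size. They are then disjoint, since $\partial(S\setminus S')+\partial(S'\setminus S)\le\partial S+\partial S'$.

No $S_i$ contains $K$, so each $G[S_i]$ is $q$-colourable. Colour $K$, and colour each $S_i$ in agreement with $K$. Let $C_i$ be the set of colours not used on $K\cap S_i$. As $\partial S_i<q$, fewer than $|C_i|$ edges of $G-E(K)$ leave $S_i$. Call a vertex {\em free} if it lies in some $S_i$ and its colour is in $C_i$, and {\em fixed} otherwise. Adjacent fixed vertices have different colours, because the sets $K\cap S_i$ are disjoint.

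For $i=1,\dots,p$ in turn, permute the colours of $C_i$ on $S_i$ so that no free vertex of $S_i$ has the colour of a neighbour outside $S_i$ that is fixed or lies in an earlier set. Each edge leaving $S_i$ excludes at most a $1/|C_i|$ fraction of the permutations, so this is possible. We obtain a $q$-colouring of $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:easy}
A minimum counterexample $G$ has $\omega(G)\le q-1$, has more than $2q$ vertices, and has no nonlinear homogeneous pair.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:clique}. Gallai \cite{gallai} proved that a $k$-vertex-critical graph on at most $2k-2$ vertices is the join of two smaller graphs, and immersions in these two graphs would combine to give $K_k$. Finally, a quasi-line graph with a nonlinear homogeneous pair has a proper quasi-line subgraph with the same chromatic number \cite{kr08}.
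\end{proof}

\subsection{A routing tool}

Let $F$ be a graph with disjoint sets of {\em sources} and {\em sinks}, and fix $r\ge1$. A {\em linkage} is a family of paths that start at distinct sources, with one path ending at each sink. A {\em cut} is a partition $(A,B)$ of $V(F)$. Sources in $B$ and sinks in $A$ are {\em paid}, and edges between $A$ and $B$ {\em cross}. The {\em capacity} of the cut is the number of crossing edges plus $r$ times the number of paid vertices.

\begin{lemma}\label{lem:flow}
If there are $c$ sinks and every cut has capacity at least $rc$, then $F$ has $r$ linkages whose $rc$ paths are edge-disjoint.
\end{lemma}

\begin{proof}
The max-flow min-cut theorem gives $rc$ edge-disjoint paths, with $r$ ending at each sink and at most $r$ starting at each source. Regard them as the edges of a bipartite multigraph between the sources and the sinks, and apply K\H{o}nig's edge-colouring theorem.
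\end{proof}

\section{Finding a line graph}\label{sec:strips}

A {\em fractional $q$-colouring} is a nonnegative weighting of the stable sets, the empty set included, that has total weight $q$ and covers each vertex with weight one. Following \cite{kr}, its {\em overlap} on a strip $(S,X,Y)$ is the weight of the stable sets meeting both $X$ and $Y$. King and Reed showed that an integral overlap can be realized by an ordinary colouring. We need to round fractional overlaps as well.

\begin{lemma}\label{lem:overlap}
Suppose a nontrivial strip has fractional $q$-colourings with overlaps $w\le w'$, possibly equal. Then every integer from $\lfloor w\rfloor$ to $\lceil w'\rceil$ is the overlap of a $q$-colouring of the strip.
\end{lemma}

\begin{proof}
Consider the vectors $z\in[0,1]^{V(S)}$ that equal $1$ on $X$ and satisfy
\[
|Q|-(q-|X|)\le z(Q)\le|X|
\]
for every clique $Q$ of consecutive vertices. Given a fractional colouring, let $z(v)$ be the weight of the sets that contain $v$ and meet $X$. This $z$ is feasible, and $z(Y)$ is the overlap. The sets $Q$ and $Y$ are intervals, so their incidence matrix is totally unimodular. Hence the feasible values of $z(Y)$ form an interval with integer ends, and each integer in it is attained by an integral $z$.

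For such a $z$, use perfection to colour the vertices with $z(v)=1$ with $|X|$ colours, and the others with the remaining $q-|X|$ colours. The overlap is $z(Y)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:a}]
Suppose that $G$ has a fractional $q$-colouring. By Theorem \ref{thm:structure}, $G$ is a composition of strips. We build a multigraph $H'$ on the hubs and some new vertices. A trivial strip becomes an edge between its two hubs, or a pendant edge if they coincide.

Let $(S,X,Y)$ be a nontrivial strip with hubs $x,y$ and overlap $w$. Put $a=\lfloor w\rfloor$ and $b=\lceil w\rceil$, except that $b=1$ when $w=0$ and $|X|+|Y|=q$. Every integer in $[a,b]$ is the overlap of a $q$-colouring of $S$, by Lemma \ref{lem:overlap}. In the exceptional case this uses a $(q-1)$-colouring of $S$, which must have positive overlap. Add new vertices $u,u'$ and edges with multiplicities
\[
\mu(xy)=a,\qquad \mu(xu)=|X|-a,\qquad \mu(yu)=|Y|-b,\qquad \mu(yu')=b-a.
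\]
If $x=y$ then $a=b=0$, so no loops arise. The $|X|$ edges of the first two kinds represent $X$, and the $|Y|$ edges of the first, third and fourth kinds represent $Y$. In any proper edge-colouring these two sets share between $a$ and $b$ colours. So a $q$-edge-colouring of $H'$ yields a $q$-colouring of $G$: colour each strip with the required overlap and permute its colours.

Each hub has degree at most $\omega(G)\le q-1$. Since $|X|+|Y|-w\le q$, we have $|X|+|Y|-a\le q$. Thus $\deg(u)\le q-b$, and our exception ensures that $\deg(u)\le q-1$ when $b=0$ too. Hence $\Delta(H')\le q-1$.

Next we turn the weighted stable sets into weighted matchings, splitting weights as needed.
\begin{itemize}
\item Of the sets meeting both $X$ and $Y$, weight $a$ uses $xy$, and weight $w-a$ uses both $xu$ and $yu'$.
\item The sets meeting only $X$ use $xu$.
\item Of the sets meeting only $Y$, weight $b-w$ uses $yu'$ and the rest uses $yu$.
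\end{itemize}
A set containing a trivial strip uses its edge. A stable set meets the clique of each hub at most once, so we obtain matchings. They have total weight $q$, and each class of parallel edges receives weight equal to its size. Therefore each odd set $O$ spans at most $q(|O|-1)/2$ edges. By Theorem \ref{thm:gs}, $H'$ is $q$-edge-colourable, contradicting $\chi(G)>q$.

So $G$ has no fractional $q$-colouring, and the vector with all entries $1/q$ lies outside the stable set polytope. It satisfies the clique inequalities, so it violates an Edmonds inequality. That is, more than $qj$ vertices each lie in at least two of some $2j+1$ cliques. Let $H$ have these cliques as vertices, and for each such vertex of $G$ add an edge between two cliques containing it. Then $L(H)$ is a subgraph of $G$, and $\chi'(H)>q$ because a matching of $H$ has at most $j$ edges.
\end{proof}

\section{Routing in a line graph}\label{sec:line}

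In proving Lemma \ref{lem:b} we may assume that $H$ has no isolated vertices and that deleting any edge leaves it $q$-edge-colourable. By Theorem \ref{thm:gs}, $n=|V(H)|$ is then odd and $|E(H)|=q(n-1)/2+1$.

A vertex $\rho\notin S$ {\em saturates} $S$ if there are $\partial S$ edge-disjoint paths from $\rho$ to $S$. We give two constructions of an immersion, and then show that one of them applies.

\subsection{Using parallel edges}

\begin{lemma}\label{lem:parallel}
Let $a,y,z$ be distinct vertices of $H$, and let $r\ge1$. Suppose that $\mu(yz)\ge r$, that there are $k-r$ edge-disjoint paths from $a$ to $\{y,z\}$, and that every other vertex has degree at least $2r-1$. Then $L(H)$ immerses $K_k$.
\end{lemma}

\begin{proof}
Let $W=V(H)\setminus\{a,y,z\}$; we may assume that the interiors of the paths lie in $W$. The terminals are the set $K$ of first edges of the paths and a set $R$ of $r$ edges joining $y$ and $z$.

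Let $F$ be the graph on the edges having an end in $W$, with two adjacent if they share an end in $W$ and are not both in $K$. The sinks are the members of $K$ in $F$, and the sources are the edges between $W$ and $\{y,z\}$. The only nonadjacent pairs of terminals consist of a member of $R$ and a sink. Each member of $R$ is adjacent in $L(H)$ to every source, so it suffices to verify the hypothesis of Lemma \ref{lem:flow} and give one linkage to each member of $R$.

Take the minimum cut with $A$ minimal. It is unique, and so it is invariant under permutations of parallel edges that preserve $K$. Thus it does not separate two parallel edges with both ends in $W$, or two parallel members of $K$. If $a_w$ and $b_w$ count the edges at $w$ in $A$ and in $B$, then the number of crossing edges is
\[
\sum_{w\in W}a_wb_w\ge r\sum_{w\in W}\min(a_w,b_w).
\]
Each of our paths that begins with a sink either contains a paid edge, or passes through some $w\in W$ using one edge of $A$ and one of $B$. So the capacity is at least $r$ times the number of sinks.
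\end{proof}

\subsection{Using a saturated pair}

\begin{lemma}\label{lem:pair}
If a vertex $\rho$ saturates a pair $\{x,y\}$, then $L(H)$ immerses $K_k$.
\end{lemma}

\begin{proof}
Let $W=V(H)\setminus\{x,y\}$. This set spans at most $q(n-3)/2$ edges, so $\mu(xy)+\partial W\ge k$. As $\partial W\le\deg(\rho)<q$, there is an edge joining $x$ and $y$. Leave one such edge uncoloured and $q$-colour the other edges. Every colour misses exactly one vertex.

Let $X$ be the set of colours missing $y$, and $Y$ the set missing $x$. By symmetry assume $r=|X|\le|Y|=p$; note that $r\ge1$. Each colour in $X\cup Y$ appears on one edge meeting $\{x,y\}$, which we call its {\em stem}. The other colours, and their edges, are {\em neutral}. Of the neutral colours, $u=\mu(xy)-1$ appear between $x$ and $y$. Each of the remaining $d$ appears on one edge from $x$ to $W$, a {\em source}, and on one edge from $y$ to $W$, a {\em sink}. Thus
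\[
q=r+p+u+d,\qquad \partial W=r+p+2d .
\]

Let $n(w)$ be the number of neutral edges at $w\in W$, and let $t$ minimize $n(t)$. Then $\deg(w)=r+p+n(w)$, and $n(w)+n(t)\ge u+d$ for $w\ne t$. We have $k-\partial W=u+1-d$, so Lemma \ref{lem:parallel} applies to $\rho,x,y$ unless $r+p+n(t)\le2(u-d)$. We may therefore assume $u\ge d+r+n(t)/2$. This leaves two cases.
\begin{itemize}
\item[(I)] $n(w)\ge2d$ for all $w\in W$. Put $W'=W$.
\item[(II)] $n(t)<2d$, and so $n(w)\ge d+r$ for all $w\ne t$. Put $W'=W\setminus\{t\}$.
\end{itemize}
In both cases $\rho\in W'$, since $\deg(\rho)\ge\partial W$.

\medskip\noindent{\bf The terminals.}
We take the $k-r$ edges at $y$ and the $r$ stems of $X$. Terminals sharing $x$ or $y$ are joined directly. For $i\in X$ and $i'\in Y$, the edges coloured $i$ or $i'$ contain a path from $x$ to $y$, and we use this Kempe chain to join the two stems. It remains to join each stem of $X$ to each sink.

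Let $F$ be the graph on the edges having an end in $W$. Two are adjacent if they share an end in $W$, unless both meet $x$, both meet $y$, or one has its colour in $X$ and the other in $Y$. No edge of $F$ has been used so far, and each stem of $X$ is adjacent in $L(H)$ to every source. By Lemma \ref{lem:flow}, it suffices to show that a cut $(A,B)$ with $d-J$ paid vertices, where $J\ge1$, has at least $rJ$ crossing $F$-edges.

\medskip\noindent{\bf Crossing edges at $W'$.}
An edge of $H$ is {\em inner} if both its ends are in $W$. It is {\em live} if it is inner or is an unpaid source or sink. At least $n(w)-d$ neutral edges at $w$ are inner, and at least $n(w)-d+J$ are live.

Consider the pairs $\{f,f'\}$ of live edges that lie on opposite sides of the cut and share an end in $W'$, with $f'$ inner and neutral. They form a bipartite graph. By K\H{o}nig's theorem there are, for some $\nu$, both $\nu$ disjoint pairs and a set $Z$ of $\nu$ live edges meeting every pair.

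Take a pair $\{f,f'\}$ with common end $w\in W'$. List the live neutral edges at $w$ together with $r$ further edges at $w$. These have colours from $X$ if $f$ is a sink or has its colour in $X$, and from $Y$ otherwise; we choose them so that $f$ is on the list. Every listed edge other than $f,f'$ is $F$-adjacent to $f'$, and is either $F$-adjacent to $f$ or on the same side as $f$. So at least $n(w)-d+J+r-1$ crossing $F$-edges are incident with the pair. At most two crossing $F$-edges join two disjoint pairs. Hence any $j\le\nu$ disjoint pairs give at least
\begin{equation}\label{eq:pairs}
j(J+d+r-j)\ \text{ in case (I)},\qquad j(J+2r-j)\ \text{ in case (II)}
\end{equation}
crossing $F$-edges. We may therefore assume that $\nu<J$ in case (I), and $\nu<\min(r,J)$ in case (II).

Now every $w\in W'$ has an inner neutral edge outside $Z$, so all live edges at $w$ outside $Z$ lie on one side of the cut. Partition $W'$ into $W_A$ and $W_B$ accordingly. Every edge between $W_A$ and $W_B$ is in $Z$, as is every unpaid source with an end in $W_B$. We assume $\rho\in W_B$. The other case follows by exchanging $A$ with $B$, $x$ with $y$, and $X$ with $Y$, since from now on we only use that $|X|,|Y|\ge r$.

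Fix $\partial W$ edge-disjoint paths from $\{x,y\}$ to $\rho$. At least $J$ of them begin with unpaid sources. In case (I) each of these contains a member of $Z$, contradicting $\nu<J$. So we are in case (II).

\medskip\noindent{\bf Crossing edges at $t$.}
A colour in $X\cup Y$ is {\em clean} if none of its edges is in $Z$; at most $\nu$ are not clean. Among the clean colours, let $s_A$, $s_B$ and $\tau$ count those whose edge at $t$ goes to $W_A$, goes to $W_B$, or is a stem. Let $g$ count those whose stem has an end in $W_A$. Let $\alpha$ count the neutral edges outside $Z$ that join $t$ to $W_A$, together with the unpaid sources at $t$. Let $\beta$ count the neutral edges outside $Z$ that join $t$ to $W_B$.

At most $2\nu$ of our paths contain a member of $Z$ or an edge at $t$ whose colour is in $X\cup Y$ and is not clean. Ignore these paths. Among the rest, consider those beginning with an unpaid source or with a stem counted by $g$. Each begins with a source at $t$ or uses an edge from $W_A$ to $t$. Each also uses an edge from $t$ to $W_B$, as does each remaining path that begins with a stem counted by $\tau$. With $j=J-2\nu$, this gives
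\[
\alpha+s_A\ge j+g,\qquad \beta+s_B\ge j+g+\tau .
\]
A clean colour covers $W$ and has no edge between $W_A$ and $W_B$. Also $|W_A|+|W_B|=n-3$ is even. So if $|W_A|$ is even then $g=s_A$, while if $|W_A|$ is odd then $\tau=0$ and $g=s_B$. Since $s_A+s_B+\tau\ge r+p-\nu$, one of the following holds:
\[
\alpha,\beta\ge j;\qquad\text{or}\qquad \alpha\ge j,\ s_B\ge r-\nu;\qquad\text{or}\qquad \beta\ge j,\ s_A\ge r-\nu .
\]

The edges counted by $\beta$ lie in $B$, and are $F$-adjacent to all clean edges at $t$ in $A$. Those counted by $\alpha$ lie in $A$, and are $F$-adjacent to all clean edges at $t$ in $B$, except possibly the $r$ stems of $X$. In each of the three cases we obtain at least $(r-\nu)j$ crossing $F$-edges. None of these was counted in (\ref{eq:pairs}), because two edges outside $Z$ that join $t$ to the same vertex of $W'$ lie on the same side. The total is at least
\[
\nu(J+2r-\nu)+(r-\nu)(J-2\nu)=rJ+\nu^2\ge rJ .\qedhere
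\]
\end{proof}

\subsection{Choosing the location}

Like Reed and Seymour \cite{rs}, we use minimum edge cuts to find a well-connected part of $H$.

\begin{proof}[Proof of Lemma \ref{lem:b}]
Suppose that $L(H)$ does not immerse $K_k$. Define the {\em slack} of $v$ as $s_v=q-\deg(v)$, and write $s(C)$ for the total slack of a set $C$. The slacks sum to $q-2$, so $\deg(v)=2+\sum_{w\ne v}s_w$. Let $\lambda(a,Z)$ be the maximum number of edge-disjoint paths from $a$ to $Z$. For distinct $a,y,z$ and an integer $\sigma\ge0$, Lemma \ref{lem:parallel} gives:
\begin{itemize}
\item[($*$)] If $\lambda(a,\{y,z\})\ge q-\sigma$ and all degrees are at least $2\sigma+1$, then $\mu(yz)\le\sigma$.
\end{itemize}
The degree condition holds whenever three vertices have slack at least $\sigma$.

Let $t$ have maximum slack; it saturates $V(H)\setminus\{t\}$. Choose a minimal set $S\subseteq V(H)\setminus\{t\}$ with $|S|\ge2$ that is saturated by some vertex $\rho$. By Lemma \ref{lem:pair}, $S$ has $p\ge3$ vertices. Name them $1,\dots,p$ so that $s_1\le\dots\le s_p\le s_t$.

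If $\rho\notin C$ then $\partial(C\cup S)\ge\partial S$, so $\partial(C\cap S)\le\partial C$ by submodularity. Thus in a minimum cut between $a\in S\cup\{\rho\}$ and $Z\subseteq S\setminus\{a\}$, we may take the side avoiding $\rho$ to lie in $S$. A vertex saturates the far side of a minimum cut from it, so the minimality of $S$ yields three facts.
\begin{itemize}
\item[(a)] For distinct $y,z\in S$ we have $\lambda(\rho,\{y,z\})=\partial S<\partial\{y,z\}$.
\item[(b)] For distinct $y,z\in S$ we have $\lambda(y,z)=\min(\deg(y),\deg(z))$.
\item[(c)] For distinct $a,y,z\in S$ we have $\lambda(a,\{y,z\})=\partial C$ for some $C$ with $a\in C\subseteq S\setminus\{y,z\}$.
\end{itemize}
Applying ($*$) and (b), first with $a=1$ and then with $a=z$, we get
\begin{equation}\label{eq:mult}
\mu(yz)\le s_y\quad(1<y<z),\qquad\qquad \mu(1y)\le s_z\quad(1<z<p,\ y\ne z).
\end{equation}

We improve the first bound. Let $1<y<z$, and take $C$ from (c) with $a=1$. Suppose $c=|C|\ge2$, and let $e(C)$ be the number of edges spanned by $C$. By (\ref{eq:mult}), $2e(C)\le(c-2)s(C)+2(c-1)s_y$. Since $q\ge s(C)+2s_y$, we get $\partial C=cq-s(C)-2e(C)\ge q$. So $\lambda(1,\{y,z\})\ge\deg(1)$ whatever the size of $C$, and ($*$) gives $\mu(yz)\le s_1$.

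We also claim that $\mu(12)\le s_3$. For $p\ge4$ this is in (\ref{eq:mult}), so let $p=3$. As $\partial\{1,2\}>\partial S$, more than half of the edges at $3$ go to $\{1,2\}$. Hence
\[
2+s_1+s_2+s_t\le\deg(3)<2(s_1+s_2).
\]
So $s_1+s_2>s_t\ge s_3$, and the minimum degree is $\deg(t)\ge2+s(S)>2s_3$. Now ($*$) applies with $a=3$ and proves the claim. Altogether,
\begin{equation}\label{eq:upper}
2e(S)\le(p-1)(p-2)s_1+2(p-2)s_2+2s_3 .
\end{equation}

Put $\sigma=q-\partial S\ge0$. Since $q>s(S)+s_t$, we have
\begin{equation}\label{eq:lower}
2e(S)=(p-1)q-s(S)+\sigma>(p-2)s(S)+(p-1)s_t+\sigma .
\end{equation}
If $\sigma\le s_1$, then ($*$) and (a) bound every multiplicity in $S$ by $\sigma$. Thus $2e(S)\le p(p-1)\sigma$, contradicting (\ref{eq:lower}). If $\sigma>s_1$, the right side of (\ref{eq:lower}) is at least $(p-1)(s_1+(p-2)s_2+s_3)$. This exceeds the right side of (\ref{eq:upper}) by
\[
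(p-3)\bigl((p-2)s_2+s_3-(p-1)s_1\bigr)\ge0,
\]
which is again a contradiction.
\end{proof}

\section{Routing around a circle}\label{sec:circular}

Let $G$ be a minimum counterexample, and suppose that it is a circular interval graph. Number its vertices cyclically by the integers modulo $N$. A {\em block} is an interval $[i,j]$ of integers whose vertices lie, in this order, along one of the chosen arcs; single vertices also count as blocks. Let $m$ be the largest size of a block, and put
\[
r=k-m,\qquad h=\lfloor m/2\rfloor .
\]
By Lemma \ref{lem:easy}, $m<q$ and $N>2q$. Let $d^+(v)$ and $d^-(v)$ be maximal such that $[v,v+d^+(v)]$ and $[v-d^-(v),v]$ are blocks.

\subsection{Bounding the degrees}

We first improve the usual degree bound for critical graphs. The proof uses the two-size colourings of Orlin, Bonuccelli, and Bovet \cite{obb}, and difference constraints of the kind used for circular ones matrices in \cite{bor,eosv}.

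\begin{lemma}\label{lem:degree}
Every vertex $v$ satisfies $d^+(v)+d^-(v)\ge2q-m=m+2r-2$.
\end{lemma}

\begin{proof}
Write $N=q\beta+e$ with $1\le e\le q$, so that $\beta\ge2$. Suppose we could make $e(\beta+1)$ vertices red and the other $(q-e)\beta$ blue, with at most $e$ red and at most $q-e$ blue vertices in each block. Colouring the red vertices cyclically with $e$ colours and the blue ones cyclically with $q-e$ colours would $q$-colour $G$. So there are no integers $y_i$, $i\in\mathbb Z$, with $y_{i+N}=y_i+e(\beta+1)$, with $0\le y_i-y_{i-1}\le1$, and with
\[
(j-i)-(q-e)\le y_j-y_i\le e\qquad\text{for every block }[i+1,j].
\]

Consider walks on $\mathbb Z$ with the following moves. A unit step costs $1$ forward and $0$ backward. For a block $[i+1,j]$, the forward jump from $i$ to $j$ costs $e$, and the backward jump costs $q-e-(j-i)$. By the negative cycle criterion for difference constraints, there is a {\em bad} walk: one with displacement $pN$ and cost less than $pe(\beta+1)$, for some integer $p$. We regard it as cyclic.

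A forward jump followed by unit steps and then a backward jump can be replaced by unit steps at no extra cost, since blocks have size at most $q$. So some bad walk has jumps in only one direction. The system becomes feasible if we drop the bounds $y_j-y_i\le e$: make blue those vertices of $[1,q\beta]$ that are congruent to one of $1,\dots,q-e$ modulo $q$. Hence this walk has no backward jumps.

Choose a bad walk without backward jumps for which $p$ is minimum. Its cost is nonnegative, so $p\ge1$. We can remove its backward unit steps by shortening the preceding moves. Extended periodically, it then partitions $\mathbb Z$ into blocks, which we call {\em tiles}, and single {\em skipped} integers. Say that a period has $n$ tiles and $z$ skipped integers, and put $\gamma=p(\beta+1)-n$. Badness means that $z<e\gamma$, so $\gamma\ge1$. Also $pN\le nq+z$, which gives $n>p\beta$ and so $\gamma<p$.

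Any $\beta$ consecutive tiles have fewer than $e$ skipped integers immediately before, between, and immediately after them. Indeed, if there were $z'\ge e$, this stretch would have length at most $\beta q+z'\le N+z'-e$. Delete it, and correct the displacement to $(p-1)N$ using unit steps. The cost falls by at least $(\beta+1)e$, contradicting the choice of $p$.

Each vertex has $p$ copies in a period. A tile contains at most one copy of a vertex from any stable set $I$. So at least $p|I|-n$ copies of vertices of $I$ are skipped, and in particular at least $\gamma(|I|-\beta)$ are. Summing over the classes of a $q$-colouring of $G-v$ accounts for at least $\gamma(e-1)$ skipped integers. Thus fewer than $\gamma$ copies of $v$ are skipped, and fewer than $n-p+\gamma=p\beta$ tiles in a period contain no copy of $v$.

It follows that at most $\beta-1$ tiles lie strictly between some two consecutive copies of $v$. Counting the integers between these copies gives
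\[
N-1\le d^+(v)+d^-(v)+(\beta-1)m+e-1 .
\]
So $d^+(v)+d^-(v)\ge q+(\beta-1)(q-m)\ge2q-m$.
\end{proof}

Since $d^+(v),d^-(v)\le m-1$, the lemma also shows that $2r\le m$. Call a block {\em large} if it has size at least $h+r$.

\subsection{Removing a bottleneck}

The next reduction is related to the clique reduction of Lov\'asz and Plummer \cite{lp}.

\begin{lemma}\label{lem:fold}
Any $r+1$ consecutive vertices lie in a large block.
\end{lemma}

\begin{proof}
Otherwise, renumber so that $[m,q+1]$ lies in no large block. Then for $a,b\ge1$,
\begin{equation}\label{eq:small}
\text{if }[m+1-a,\,q+b]\text{ is a block, then }a+b\le h.
\end{equation}
Form $G'$ by deleting $[1,q]$ and joining $1-a$ to $q+b$ whenever $a,b\ge1$ and both $[1-a,b]$ and $[m+1-a,q+b]$ are blocks. This condition is preserved when $a$ or $b$ decreases, so $G'$ is a circular interval graph. We show that $G$ immerses $G'$ and that $\chi(G')\ge k$, contradicting the minimality of $G$.

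For $j\in[1,m]$, Lemma \ref{lem:degree} and (\ref{eq:small}) give
\[
j-d^-(j)\le j+d^+(j)-q\le\max\bigl(0,\ j-(m+1-h)\bigr).
\]
So two vertices of $[1,m]$ are adjacent if they differ by at most $m+1-h$. We route the new edge indexed by $(a,b)$ along
\[
1-a,\quad b,\quad h+1-a,\quad m-h+b,\quad m+1-a,\quad q+b .
\]
Since $a+b\le h\le m/2$, this sequence is increasing and is a path of $G$. Its second edge lies in $[1,h]$, its fourth lies in $[m-h+1,m]$, and its third joins these two intervals. Each edge of the path determines $(a,b)$, so the paths are edge-disjoint.

Suppose that $G'$ has a $q$-colouring. The vertices $1-a$ with $[1-a,1]$ a block form a clique, as do the vertices $q+b$ with $[q,q+b]$ a block. So each colour is available on an interval of $[1,q]$, which might be empty. We give the vertices of $[1,q]$ distinct available colours. By Hall's theorem, it suffices to show that for $1\le s\le t+1\le q+1$, at most $\ell=t-s+1$ colours are unavailable everywhere outside $[s,t]$. Here we count a colour if it is excluded from $[1,s-1]$ by a vertex on the left and from $[t+1,q]$ by a vertex on the right, ignoring an empty interval.

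If $s>1$, each such colour appears on a vertex $1-a$ with $[1-a,s-1]$ a block, so $a\le m-s+1$. If $t<q$, it appears on a vertex $q+b$ with $[t+1,q+b]$ a block, so $b\le t$. This settles the cases $t=q$ and $s=1$.

In the remaining case, suppose that more than $\ell$ colours are counted. One of them has $a\le m-s+1-\ell=m-t$. Thus $t<m$, and for this colour $[m+1-a,q+b]$ is a block. By (\ref{eq:small}), at most $h-(m-t)$ colours are counted, so $\ell<h-m+t$. Hence $s-1=t-\ell>m-h\ge h>b$, and $[1-a,b]$ is a block too. The vertices $1-a$ and $q+b$ are then adjacent in $G'$ but have the same colour, which is impossible. So the colouring extends to $G$, a contradiction.
\end{proof}

\subsection{Joining $k$ consecutive vertices}

\begin{proof}[Proof of Lemma \ref{lem:c}]
Renumber so that $[1,m]$ is a block. By Lemma \ref{lem:degree}, one of $[h+1,m+r]$ and $[1-r,h+1]$ is a block. Reflecting if necessary, we may assume that $[h+1,k]$ is a block. Our terminals are $[1,k]$.

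For $1\le b\le r$ put $c_b=m+b-1-d^-(m+b)$, and let $c=c_r$. Then $b\le c_b\le c\le h$. We must join $m+b$ to each vertex of $[1,c_b]$; all other pairs of terminals are joined directly. Lemma \ref{lem:degree}, applied to $m+b$ and to $c$, shows that
\begin{equation}\label{eq:ends}
[m+b,\ k+r-1+c_b]\qquad\text{and}\qquad[1-r,\ c]\qquad\text{are blocks.}
\end{equation}

Form $F$ from $G$ by deleting the vertices $[m+1,k+r-1]$ and the edges inside $[1,m]$. The sources are $[k+r,k+r-1+c]$ and the sinks are $[1,c]$. These sets are disjoint, as $k+r-1+c\le q+m<N$.

Suppose that $F$ has $r$ edge-disjoint linkages. From the $b$th, keep the $c_b$ paths ending in $[1,c_b]$. By (\ref{eq:ends}), $m+b$ is adjacent to the first $c_b$ sources, and we attach it directly to the kept paths that start there. For $b=r$ this handles every path. For $b<r$, the vertex $k+b$ is adjacent to all the sources. We reach each remaining kept path by going from $m+b$ to a distinct unused source among the first $c_b$, then to $k+b$, and then to the start of the path. This gives an immersion of $K_k$.

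It remains to check the hypothesis of Lemma \ref{lem:flow}. Take a cut $(A,B)$ with $c-J$ paid vertices, where $J\ge1$; we need $rJ$ crossing edges. Call $u\in[k+r,N]$ {\em early} if $[k+r,u]$ is a block. An early vertex is adjacent to every source other than itself.

Each residue class modulo $r$ meets $[k+r,N]$ in a sequence $u_0<\dots<u_s$. Here $u_0$ is a source, since $c\ge r$, and $u_s$ is adjacent to every sink by (\ref{eq:ends}). Let $u_j$ be the last early term. We mark one or two vertices of the sequence.
\begin{itemize}
\item If $u_j\in B$, mark it. It has at least $J$ crossing edges to unpaid sources.
\item Otherwise, if $u_s\in A$, mark it. It has at least $J$ crossing edges to unpaid sinks.
\item Otherwise, mark a pair $u_i\in A$, $u_{i+1}\in B$ with $i\ge j$. By Lemma \ref{lem:fold} the pair lies in a large block. This block avoids the deleted vertices, because it has size at most $m$ and $u_{i+1}$ is not early. So at least $h+r-1$ crossing edges are incident with the pair.
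\end{itemize}
No edge is counted for two marked single vertices. At most one crossing edge joins a marked pair to a marked single vertex, and at most two join two marked pairs. We can therefore remove all repetitions by letting each pair give up at most $r-1$ edges, which leaves it at least $h\ge J$. The $r$ classes give $rJ$ crossing edges, as required.
\end{proof}

\section{Putting the pieces together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be a minimum counterexample. By Lemmas \ref{lem:easy} and \ref{lem:c}, it satisfies the hypotheses of Lemma \ref{lem:a}. So it has a subgraph $L(H)$ with $\chi'(H)>q$, and $\Delta(H)\le\omega(G)\le q-1$. By Lemma \ref{lem:b}, $L(H)$ immerses $K_k$. Hence so does $G$, a contradiction.
\end{proof}

\section{Conclusion}

We have shown that Conjecture \ref{conj:akl} holds for quasi-line graphs. Our paths may pass through terminals, so the proof does not give the strong immersions conjectured by Lescure and Meyniel.

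Quasi-line graphs and graphs with stability number two are both claw-free. Together with Dahlke's theorem, Theorem \ref{thm:main} suggests the following case of Conjecture \ref{conj:akl} as the next one to consider.

\begin{conjecture}
Every claw-free graph $G$ immerses $K_{\chi(G)}$.
\end{conjecture}

\end{document}
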